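\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Pb}[thm]{Problem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Yang--Baxter equation and the $S$-matrix bootstrap]
{The Yang--Baxter equation as a case of equality in the $S$-matrix bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal amplitudes of the two-dimensional $S$-matrix bootstrap often satisfy
the Yang--Baxter equation, although it is not among the constraints. We give a
mechanism for this. Every stationary state of a spin chain yields a linear
bound on all amplitudes, and an amplitude attaining a nondegenerate bound of
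this kind is unique, unitary and satisfies the Yang--Baxter equation. This
happens exactly when the spin chain built from its scattering lengths has zero
ground state energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the strip $0<\im\theta<\pi$, and let $V=\C^d$ be equipped with
an orthonormal basis $\{v_\alpha\}$ and an involution
$\alpha\mapsto\bar\alpha$ of the indices (charge conjugation). For an operator
$X$ on $V\otimes V$ with entries $X^{\alpha\beta}_{\gamma\delta}$, upper indices
labelling rows, the {\em crossed} operator is defined by
\begin{equation}
(X^\times)^{\alpha\beta}_{\gamma\delta}=X^{\bar\gamma\alpha}_{\delta\bar\beta}.
\label{1.1}
\end{equation}
Thus $I^\times=\Omega\Omega^*$, where
$\Omega=\sum_\alpha v_\alpha\otimes v_{\bar\alpha}$. By an {\em amplitude} we
mean a bounded analytic function $S:\Sigma\to{\rm End}(V\otimes V)$ such that
\begin{equation}
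\|S(t)\|\le 1\quad(\mbox{a.e. }t\in\R)\qquad\mbox{and}\qquad
S(i\pi-\theta)=S(\theta)^\times .
\label{1.2}
\end{equation}
Boundary values are taken nontangentially. These are the constraints of the
$S$-matrix bootstrap for $d$ species of particles of equal mass, without bound
states, in $1+1$ dimensions. The flip of the tensor factors is included in $S$,
so that the free theory is the flip itself. The values of all amplitudes at a
point $\theta_0\in\Sigma$ form a convex set $\cA(\theta_0)$.

The factors of $V^{\otimes n}$ will be called {\em sites}, and $X_j$ will stand
for $X$ acting on the sites $j,j+1$. Amplitudes of integrable theories satisfy,
besides \eqref{1.2}, the Yang--Baxter equation
\begin{equation}
S_1(\theta)S_2(\theta+\theta')S_1(\theta')=
S_2(\theta')S_1(\theta+\theta')S_2(\theta).
\label{1.3}
\end{equation}
It was found numerically in \cite{hik,cv,chkv,bfhv} that maximizing a linear
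functional under the constraints \eqref{1.2}, with a prescribed symmetry group,
repeatedly produces solutions of the cubic equation \eqref{1.3}. This is called
a mysterious outcome in \cite[Section 2]{chkv}. Bercini, Fabri, Homrich and
Vieira \cite[Section I.C]{bfhv} ask for its mathematical origin, and we put
their question as follows.

\begin{Pb}
Find a mechanism by which saturation of a linear bound following from
\eqref{1.2} forces the Yang--Baxter equation.
\label{P:1}
\end{Pb}

The bounds we construct hold in a class larger than that of amplitudes. Let
$\|X\|_\times$ be the operator norm of the matrix
$[X^{\alpha\beta}_{\gamma\delta}]$ with rows indexed by $(\alpha,\gamma)$ and
columns by $(\beta,\delta)$. Let $\cS$ be the class of bounded analytic
functions $S:\Sigma\to{\rm End}(V\otimes V)$ with
\begin{equation}
\|S(t)\|\le1\quad\mbox{and}\quad\|S(t+i\pi)\|_\times\le1
\qquad(\mbox{a.e. }t\in\R).
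\label{1.4}
\end{equation}
Since $\|X^\times\|_\times=\|X\|$, every amplitude belongs to $\cS$.

Given a positive definite density matrix $\rho$ on $V^{\otimes n}$, $n\ge3$, let
$\rho_j$ be its marginal on the sites $j,\ldots,n$, and let $H_j(\rho)$ be the
von Neumann entropy of this marginal. Operators acting on some of the sites are
extended by the identity on the others. We associate with $\rho$ the linear
functionals
\begin{equation}
K_\rho(\theta)[X]=\Tr\left(\rho_1^{1-z}\rho_2^{z}\,X_1\,\rho_3^{-z}\rho_2^{z}\right),
\qquad z=z(\theta):=\frac{\theta}{2\pi i},
\label{1.5}
\end{equation}
on ${\rm End}(V\otimes V)$. Let $\omega$ be a stationary (translation
invariant) state of the infinite chain, with density matrix $\omega_k$ on $k$
consecutive sites. An {\em approximating sequence} for $\omega$ is a sequence
of positive definite density matrices $\rho$ on $V^{\otimes n}$, with
$n\to\infty$, whose marginals on the first $k$ sites tend to $\omega_k$ for
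every $k$ and for which
\begin{equation}
H_j(\rho)-2H_{j+1}(\rho)+H_{j+2}(\rho)\to0\quad\mbox{for every }j.
\label{1.6}
\end{equation}
We let $\cK(\omega)$ be the set of locally uniform limits of $K_\rho$ on the
strip $|\im\theta|<\pi$ along such sequences. It is not empty
(Lemma \ref{L:3.2}). The union $\cK$ of the sets $\cK(\omega)$ depends on $V$
only. We call $K\in\cK(\omega)$ {\em nondegenerate} if $\omega_2$ is invertible.

A function $S\in\cS$ will be called {\em regular} if
\begin{equation}
S(iy)=I-yh+o(y)\qquad(y\downarrow0)
\label{1.7}
\end{equation}
for some operator $h$. Up to normalization, $h$ is the matrix of scattering
lengths. (If $S(0)=-I$, as is usual in physics, one considers $-S$.) For
Hermitian $h$, the ground state energy per site of the chain with interaction
$h$ is
\begin{equation}
e(h)=\lim_{n\to\infty}\frac1n\,\lambda_{\min}(h_1+\cdots+h_{n-1})
=\min_\omega\,\omega(h),
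\label{1.8}
\end{equation}
where $\omega$ runs over stationary states and $\omega(h)=\Tr(\omega_2h)$; see
\cite[Section 6.2]{br}.

\begin{thm}
Let $S\in\cS$. Then
\begin{equation}
|K(\theta)[S(\theta)]|\le1\qquad(K\in\cK,\ \theta\in\Sigma).
\label{1.9}
\end{equation}
If $S$ is regular, then $h$ is Hermitian and $e(h)\ge0$.
\label{T:1.2}
\end{thm}

Our answer to Problem \ref{P:1} is the description of the case of equality. No
symmetry group is assumed.

\begin{thm}
For an amplitude $S$, the next three statements are equivalent.
\begin{enumerate}
\item $K(\theta_0)[S(\theta_0)]=1$ for some nondegenerate $K\in\cK$ and some
$\theta_0\in\Sigma$.
\item $K(\theta)[S(\theta)]\equiv1$ for some nondegenerate $K\in\cK$.
\item $S$ is regular and $e(h)=0$.
\end{enumerate}
They have the following consequences.
\begin{enumerate}
\item[(a)] $S$ satisfies the Yang--Baxter equation \eqref{1.3} whenever
$\theta,\theta',\theta+\theta'\in\Sigma$.
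\item[(b)] $S(t)$ is unitary and $S(-t)=S(t)^*$ for a.e. $t\in\R$.
\item[(c)] If $K$ is as in {\rm (1)} and $\theta\in\Sigma$, then $S$ is the only
function $\widetilde S\in\cS$ with $K(\theta)[\widetilde S(\theta)]=1$. In
particular, $S(\theta)$ is an exposed point of $\cA(\theta)$ for every
$\theta\in\Sigma$.
\item[(d)] $S$ is the only regular function $\widetilde S\in\cS$ whose
coefficient $\widetilde h$ in \eqref{1.7} satisfies $\widetilde h\le h$.
\end{enumerate}
\label{T:1.3}
\end{thm}

The mechanism does operate in the examples found numerically. An
$O(2)$-invariant amplitude is one of the form $R(a(\theta),b(\theta),c(\theta))$,
where $d=2$, $\bar1=2$ and
$$
R(a,b,c)=\left[\begin{array}{cccc}a&0&0&0\\0&c&b&0\\0&b&c&0\\0&0&0&a
\end{array}\right].
$$
The {\em $O(2)$ slate} \cite[Appendix E]{chkv} is the set of $(a,c)\in\R^2$ such
that $R(a,a,c)$ is the value of such an amplitude at $i\pi/2$.

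\begin{thm}
\begin{enumerate}
\item The equivalent statements of Theorem \ref{T:1.3} hold, after a choice of
the overall sign, for the six-vertex amplitudes $S_\Delta$, $\Delta<1$, defined
in \eqref{5.3}, for the periodic $O(N)$ solution of \cite{hst} with any
$N\ge3$, and for the $O(4)$ sigma model. The family $S_\Delta$ contains the
sine-Gordon soliton amplitudes for all repulsive couplings.
\item A point $(a,c)$ with $ac\neq0$ lies in the $O(2)$ slate if and only if
\begin{equation}
|a|\,E_\Delta(\pi/2)\le1,\qquad\Delta=1-\frac{c^2}{2a^2},
\label{1.10}
\end{equation}
with $E_\Delta$ given in \eqref{5.1}. In the case of equality the amplitude is
unique, and it equals $S_\Delta$ up to the signs of $(a,b)$ and of $c$.
\end{enumerate}
\label{T:1.4}
\end{thm}

The left side of \eqref{1.10} is the partition function per site of the
six-vertex model with weights $|a|,|a|,|c|$; see \cite[Theorem 1]{dkkmt}. On the
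diagonal $a=c$, for instance, the sharp bound is $|a|\le(3/4)^{3/2}$.

Two limitations should be stated. First, Theorem \ref{T:1.3} does not describe
the whole boundary of $\cA(\theta)$, which according to \cite{chkv} also carries
amplitudes violating \eqref{1.3}. Nor does it describe all solutions of
\eqref{1.3}: a nonconstant regular scalar (CDD) factor preserves \eqref{1.3} and
increases $e(h)$. Second, for the $O(N)$ sigma models with $N\neq4$ and for the
elliptic $\mathbb Z_4$ amplitudes of \cite{bfhv}, the equality $e(h)=0$ is a
statement about the ground state energy of an integrable chain, and we prove
only the inequality $e(h)\ge0$.

The closest earlier work is \cite{chkv}. There, bounds are obtained from
analytic dual functionals, and duality is used to explain why extremal
amplitudes are generically unitary, while \eqref{1.3} is left unexplained.
Equation \eqref{1.3} has been derived from hypotheses of other kinds: from the
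separating property of a twisted Fock vacuum in \cite{cl}, and from
Reshetikhin's conservation law in \cite{ssi}. Our proof borrows several ideas.
Complex interpolation of powers of marginals, followed by differentiation at an
endpoint, was used for entropy inequalities in \cite{wilde,sbt}; for entropic
bounds on ground state energies see \cite{ffs}. The operators $\Phi_j$ below are
finite-dimensional Connes cocycles. They imitate the vertex operators of the
corner transfer matrix method \cite{baxter,jm}, in which \eqref{1.3} is assumed
from the start. The passage from an exchange relation to \eqref{1.3} is the
associativity argument of \cite{zz}.

Section 2 collects facts on bounded analytic functions and on marginals.
Theorem \ref{T:1.2} is proved in Section 3, Theorem \ref{T:1.3} in Section 4 and
Theorem \ref{T:1.4} in Section 5.

\section{Preliminaries}

We need the Carath\'eodory--Julia theorem in the following form; see
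\cite{sarason} or \cite[Section 7]{bk}. If $g$ is analytic in the unit disk,
$|g|\le1$ and $(1-g(r))/(1-r)\to\gamma\in\C$ as $r\uparrow1$, then $\gamma$ is
real and nonnegative, and $\gamma=0$ only if $g\equiv1$.

\begin{lem}
Let $G$ and $G_m$ be analytic on $\Sigma$ and bounded by one in modulus.
\begin{enumerate}
\item If $G(iy)=1-\gamma y+o(y)$ as $y\downarrow0$, then $\gamma\ge0$, and
$\gamma=0$ if and only if $G\equiv1$.
\item If $G_m(\theta_0)\to1$ for some $\theta_0\in\Sigma$, then a subsequence of
$G_m$ tends to $1$ a.e. on $\R$.
\item Let $F_m$ be uniformly bounded analytic functions on $\Sigma$ with values
in finite-dimensional Hilbert spaces. If $\|F_m\|\to0$ a.e. on $\R$, then
$\|F_m\|\to0$ pointwise in $\Sigma$.
\end{enumerate}
\label{L:2.1}
\end{lem}

\begin{proof}
The map $\theta\mapsto(1+i\tanh\frac\theta2)/(1-i\tanh\frac\theta2)$ takes
$\Sigma$ conformally onto the disk and takes $iy$ to a real point $1-y+O(y^2)$.
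This gives (1). In (2), the nonnegative boundary functions $1-\re G_m$ tend to
zero in $L^1$ of the harmonic measure at $\theta_0$. In (3), the subharmonic
function $\log\|F_m\|$ is majorized by the Poisson integral of its boundary
values, which tends to $-\infty$ by Fatou's lemma.
\end{proof}

For a positive definite density matrix $\rho$ on $V^{\otimes n}$ put
$$
\langle Y,Z\rangle_\rho=\Tr(\rho\,Y^*Z),\qquad
\|Y\|_\rho=\|Y\rho^{1/2}\|_2,
$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Then
$\|ZY\|_\rho\le\|Z\|\,\|Y\|_\rho$, with equality for unitary $Z$. We write
$\Tr_{\ge j}$ for the trace over the sites $j,\ldots,n$ and $\Tr_j$ for the
partial trace over the site $j$. The entire functions
\begin{equation}
\Phi_j(\theta)=\rho_{j+1}^{-z}\,\rho_j^{z},\qquad z=\frac{\theta}{2\pi i},
\label{2.1}
\end{equation}
act on the sites $\ge j$, are unitary for real $\theta$ and equal $I$ at
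$\theta=0$. In these terms,
\begin{equation}
K_\rho(\theta)[X]=\langle\Phi_1(\bar\theta),\,X_1\Phi_2(\theta)\rangle_\rho .
\label{2.2}
\end{equation}
The constants in the next lemma do not depend on $n$ or $\rho$.

\begin{lem}
\begin{enumerate}
\item $\|\Phi_j(\theta)\|_\rho\le\sqrt d$ for $|\im\theta|\le\pi$, and
$\|\Phi_j(t)-I\|_\rho\le\sqrt d\,|t|$ for $t\in\R$.
\item Let $t\in\R$. If $Y$ acts on the sites $\ge j$, then
$\|Y\rho_j^{it}\|_\rho=\|Y\|_\rho$. If $Y$ acts on the sites $\ge j+1$, then
$\|Y\Phi_j(t)\|_\rho=\|Y\|_\rho$.
\item If $Y$ acts on the sites $\ge2$ and $0\le y\le\pi$, then
$\|Y\Phi_1(iy)\|_\rho\ge d^{-1/2}\|Y\|_\rho$.
\end{enumerate}
\label{L:2.2}
\end{lem}

\begin{proof}
If $Y$ acts on the sites $\ge j$, then $\|Y\|_\rho^2=\Tr_{\ge j}(\rho_jY^*Y)$.
This gives the first equality in (2), and applying it twice gives the second.
It also shows that
\begin{equation}
\|\Phi_j(\theta)\|^2_\rho=\Tr_{\ge j}\left(\rho_j^{1+p}\rho_{j+1}^{-p}\right),
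\qquad p=\frac{\im\theta}{\pi}.
\label{2.3}
\end{equation}
The average of $U\rho_jU^*$ over the $d^2$ Weyl unitaries $U$ of the site $j$
equals $d^{-1}\rho_{j+1}$, whence $\rho_j\le d\rho_{j+1}$. For $0\le p\le1$ the
L\"owner--Heinz inequality gives $\rho_{j+1}^{-p}\le d^p\rho_j^{-p}$, so that
\eqref{2.3} is at most $d^p$. For $-1\le p<0$, H\"older's inequality bounds
\eqref{2.3} by $(\Tr_{\ge j}\rho_j)^{1-|p|}(\Tr_{\ge j}\rho_{j+1})^{|p|}=d^{|p|}$.
This proves the first bound in (1). The second follows from Cauchy's estimate
for the derivative.

For (3) let $p=y/\pi$. The function $x^{1+p}$ is operator convex and the map
$d^{-1}\Tr_1$ is unital and completely positive. The operator Jensen inequality
(see \cite{bhatia}) gives $\Tr_1\rho^{1+p}\ge d^{-p}\rho_2^{1+p}$. Hence
$$
\|Y\Phi_1(iy)\|_\rho^2
=\Tr_{\ge2}\left(Y^*Y\rho_2^{-p/2}(\Tr_1\rho^{1+p})\rho_2^{-p/2}\right)
\ge d^{-p}\|Y\|_\rho^2 ,
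$$
which completes the proof.
\end{proof}

\section{The functionals $K_\rho$ and the energy inequality}

The order of the factors in \eqref{1.5} is chosen to fit both conditions in
\eqref{1.4}.

\begin{thm}
For every $\rho$, every $X$ and every $t\in\R$,
\begin{equation}
|K_\rho(t)[X]|\le\|X\|\quad\mbox{and}\quad
|K_\rho(t+i\pi)[X]|\le\|X\|_\times .
\label{3.1}
\end{equation}
Consequently, $|K_\rho(\theta)[S(\theta)]|\le1$ on $\Sigma$ for every $S\in\cS$.
\label{T:3.1}
\end{thm}

\begin{proof}
The first inequality follows from \eqref{2.2}, since $\Phi_1(t)$ and $\Phi_2(t)$
are unitary. Let $\theta=t+i\pi$, so that $z+\bar z=1$ and
$\|\rho^{1-z}\|_2=1$. By the Cauchy--Schwarz inequality,
$$
|K_\rho(\theta)[X]|\le\|Z\|_2,\qquad Z=\rho_2^zX_1\rho_3^{-z}\rho_2^z .
$$
The singular value decomposition of the matrix defining $\|X\|_\times$ gives
$X=\sum_{k=1}^{d^2}s_kA_k\otimes B_k$, where $\{A_k\}$ and $\{B_k\}$ are
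Hilbert--Schmidt orthonormal bases of ${\rm End}(V)$ and
$0\le s_k\le\|X\|_\times$. Thus $Z=\sum_ks_kA_k\otimes Z_k$, where
$Z_k=\rho_2^zB_k\rho_3^{-z}\rho_2^z$ is an operator on the sites $2,\ldots,n$
and $B_k$ acts on the site $2$. Therefore,
$$
\|Z\|_2^2=\sum_ks_k^2\|Z_k\|_2^2\le
\|X\|_\times^2\sum_k\Tr_{\ge2}(\rho_2B_kWB_k^*),
\qquad W=\rho_3^{-z}\rho_2\rho_3^{-\bar z}.
$$
Since $\{B_k\}$ is an orthonormal basis, $\sum_kB_kWB_k^*=I\otimes\Tr_2W$.
Moreover, $\Tr_2W=\rho_3^{-z}\rho_3\rho_3^{-\bar z}=I$. So the last sum equals
$\Tr_{\ge2}\rho_2=1$, and \eqref{3.1} is proved.

For $S\in\cS$, the function $K_\rho(\theta)[S(\theta)]$ is bounded and analytic
on $\Sigma$. Its boundary values have modulus at most one a.e., and hence so do
its interior values.
\end{proof}

\begin{lem}
Every stationary state $\omega$ has an approximating sequence, and every
approximating sequence has a subsequence along which $K_\rho$ converges locally
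uniformly for $|\im\theta|<\pi$. If $K\in\cK(\omega)$ and $S\in\cS$ is regular,
then
\begin{equation}
K(iy)[S(iy)]=1-y\,\omega(h)+o(y)\qquad(y\downarrow0).
\label{3.2}
\end{equation}
\label{L:3.2}
\end{lem}

\begin{proof}
By strong subadditivity \cite{lr}, the entropy of $\omega_n$ is a concave
function of $n$. As it is nonnegative, its first differences decrease to a
finite limit, and its second differences tend to zero. Take
$\rho=(1-\epsilon_n)\omega_n+\epsilon_nd^{-n}I$, with $0<\epsilon_n<1/n$ so
small that each $H_j(\rho)$ is within $1/n$ of the entropy of $\omega_{n-j+1}$.
This is an approximating sequence.

By \eqref{2.2} and Lemma \ref{L:2.2}(1), $|K_\rho(\theta)[X]|\le d\|X\|$ for
$|\im\theta|\le\pi$, so Montel's theorem applies. From \eqref{1.5} we get
\begin{equation}
K_\rho(0)[X]=\Tr(\rho X_1),\qquad
\frac{d}{dy}K_\rho(iy)[I]\Big|_{y=0}
=\frac{H_1(\rho)-2H_2(\rho)+H_3(\rho)}{2\pi}.
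\label{3.3}
\end{equation}
The convergence is uniform in a full neighborhood of $\theta=0$. Hence
$K(0)[X]=\Tr(\omega_2X)$ and, by \eqref{1.6}, $K'(0)[I]=0$. Together with
\eqref{1.7} this gives \eqref{3.2}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:1.2}:}
Inequality \eqref{1.9} follows from Theorem \ref{T:3.1} by passing to the limit.
Let $S$ be regular. By \eqref{3.3} and Lemma \ref{L:2.1}(1) applied to
$K_\rho(\theta)[S(\theta)]$, the number
$$
\Tr(\rho h_1)-\frac{H_1(\rho)-2H_2(\rho)+H_3(\rho)}{2\pi}
$$
is real and nonnegative for every $\rho$. In particular, $h$ is Hermitian. The
same lemma and \eqref{3.2} give $\omega(h)\ge0$ for every stationary $\omega$,
that is, $e(h)\ge0$.\qed

\medskip

Lemma \ref{L:2.1}(1) and \eqref{3.2} also show that, for a regular $S\in\cS$ and
any $K\in\cK(\omega)$,
\begin{equation}
\omega(h)=0\quad\Longleftrightarrow\quad K(\theta)[S(\theta)]\equiv1 .
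\label{3.4}
\end{equation}

\section{The case of equality}

In this section limits are taken along an approximating sequence, whose index
is suppressed. For $S\in\cS$ we introduce the defects
\begin{equation}
D_j(\theta)=\Phi_j(\theta)-S_j(\theta)\Phi_{j+1}(\theta).
\label{4.1}
\end{equation}

\begin{lem}
Let $S\in\cS$, and let an approximating sequence for $\omega$ be given.
\begin{enumerate}
\item If $K_\rho(\theta_0)[S(\theta_0)]\to1$ for some $\theta_0\in\Sigma$, then
along a subsequence, $\|D_1(t)\|_\rho\to0$ for a.e. $t\in\R$.
\item If $S$ is regular and $\omega(h)=0$, then along a subsequence,
\begin{equation}
\|D_1(t)\|_\rho+\|D_2(t)\|_\rho\to0\quad\mbox{for a.e. }t\in\R.
\label{4.2}
\end{equation}
\end{enumerate}
\label{L:4.1}
\end{lem}

\begin{proof}
Since $\|S(t)\|\le1$, formula \eqref{2.2} gives
$\|D_1(t)\|_\rho^2\le2-2\re K_\rho(t)[S(t)]$. So (1) follows from
Theorem \ref{T:3.1} and Lemma \ref{L:2.1}(2).

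In (2), pass to a subsequence along which $K_\rho$ converges. By \eqref{3.4},
statement (1) applies. The marginals $\rho_2$, viewed as density matrices on
$n-1$ sites, form another approximating sequence for $\omega$, and its first
defect is $D_2$. Repeating the argument for this sequence gives \eqref{4.2}.
\end{proof}

The limit of $\|\cdot\|_\rho$ on local operators might a priori be only a
seminorm. Crossing symmetry excludes this.

\begin{lem}
If $S$ is a regular amplitude and $\omega(h)=0$, then $\omega_k$ is invertible
for every $k$.
\label{L:4.2}
\end{lem}

\begin{proof}
We show by induction on $k$ that $\omega(A^*A)=0$ implies $A=0$ for operators
$A$ on $k$ consecutive sites. The case $k=0$ is trivial. Let $A$ act on the
sites $2,\ldots,k+1$ with $\omega(A^*A)=0$, and let $B=\Tr_2(A^*A)$. This is a
positive semidefinite operator on $k-1$ sites. It suffices to prove that
$\omega(B)=0$, for then $B=0$ by the induction hypothesis, and so $A=0$.

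Take an approximating sequence satisfying \eqref{4.2}. By Lemma \ref{L:2.2}(1),
the functions $A\Phi_1$ and $D_1$ are uniformly bounded on $\Sigma$ in the norm
$\|\cdot\|_\rho$. For real $t$ we have $\|A\Phi_1(t)\|_\rho=\|A\|_\rho\to0$.
Thus Lemma \ref{L:2.1}(3) gives, for each $y\in(0,\pi)$,
\begin{equation}
\|A\Phi_1(iy)\|_\rho\to0\quad\mbox{and}\quad\|D_1(iy)\|_\rho\to0 .
\label{4.3}
\end{equation}
Let $\Pi=d^{-1}\Omega\Omega^*$, an orthogonal projection acting on the sites
$1,2$. By \eqref{1.2} and \eqref{1.7}, $S(iy)\to I^\times=d\,\Pi$ as
$y\uparrow\pi$. Therefore,
$$
\eta(y):=\sqrt d\,\|(I-\Pi)S(iy)\|\to0\qquad(y\uparrow\pi).
$$
For fixed $y$, relations \eqref{4.1} and \eqref{4.3} and Lemma \ref{L:2.2}(1)
imply, in turn,
$$
\limsup\|(I-\Pi)\Phi_1(iy)\|_\rho\le\eta(y),\qquad
\limsup\|A\Pi\Phi_1(iy)\|_\rho\le\|A\|\,\eta(y).
$$
The operator $B$ commutes with $\Pi$, and $\Pi A^*A\Pi=d^{-1}\Pi B$ by the form
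of $\Omega$. Hence
$\|B^{1/2}\Pi\Phi_1(iy)\|_\rho=\sqrt d\,\|A\Pi\Phi_1(iy)\|_\rho$. Using
Lemma \ref{L:2.2}(3) we obtain
$$
d^{-1/2}\omega(B)^{1/2}\le\limsup\|B^{1/2}\Phi_1(iy)\|_\rho
\le\left(\sqrt d\,\|A\|+\|B\|^{1/2}\right)\eta(y).
$$
Letting $y\uparrow\pi$ gives $\omega(B)=0$.
\end{proof}

For real $t_1,t_2,t_3$ define the unitary operator
$$
\Psi(t_1,t_2,t_3)=\Phi_3(t_3)\Phi_2(t_2)\Phi_1(t_1).
$$

\begin{lem}
Let the least eigenvalue $\lambda$ of $\omega_3$ be positive, and let
$|t_1|,|t_2|,|t_3|<\delta:=\frac13\sqrt{\lambda/d}$. If $Y$ is a fixed operator
on the sites $1,2,3$ and $\|Y\Psi(t_1,t_2,t_3)\|_\rho\to0$, then $Y=0$.
\label{L:4.3}
\end{lem}

\begin{proof}
We have $\Psi-I=(\Phi_3-I)\Phi_2\Phi_1+(\Phi_2-I)\Phi_1+(\Phi_1-I)$. By
Lemma \ref{L:2.2}(1),(2),
$$
\|\Psi-I\|_\rho\le q:=\sqrt d\,(|t_1|+|t_2|+|t_3|)<\sqrt\lambda .
$$
Thus $\|Y\|_\rho\le\|Y\Psi\|_\rho+q\|Y\|$. In the limit,
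$\sqrt\lambda\,\|Y\|\le\omega(Y^*Y)^{1/2}\le q\|Y\|$, so that $Y=0$.
\end{proof}

\begin{thm}
If $S$ is a regular amplitude and $e(h)=0$, then statements {\rm (a)} and
{\rm (b)} of Theorem \ref{T:1.3} hold.
\label{T:4.4}
\end{thm}

\begin{proof}
Choose $\omega$ with $\omega(h)=0$ and an approximating sequence satisfying
\eqref{4.2}. Let $\Gamma=-\Gamma\subset\R$ be a set of full measure on which the
boundary values of $S$ exist, are contractive and satisfy \eqref{4.2}. By
Lemma \ref{L:4.2}, we may use Lemma \ref{L:4.3}.

Since $S_j$ commutes with $\rho_{j+2}$, definitions \eqref{2.1} and \eqref{4.1}
give, for real $s,t$ with $t-s\in\Gamma$, the identity
\begin{equation}
\Phi_{j+1}(s)\Phi_j(t)-S_j(t-s)\Phi_{j+1}(t)\Phi_j(s)
=\rho_{j+2}^{-z(s)}\,D_j(t-s)\,\rho_j^{z(s)} .
\label{4.4}
\end{equation}
The right side acts on the sites $\ge j$. By Lemma \ref{L:2.2}(2), its norm is
$\|D_j(t-s)\|_\rho$. Write $Y\approx Z$ if $\|Y-Z\|_\rho\to0$; this relation is
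preserved under left multiplication by contractions. We claim that
\begin{align}
\Psi(t_1,t_2,t_3)&\approx S_1(t_1-t_2)\,\Psi(t_2,t_1,t_3)
&&(t_1-t_2\in\Gamma),\label{4.5}\\
\Psi(t_1,t_2,t_3)&\approx S_2(t_2-t_3)\,\Psi(t_1,t_3,t_2)
&&(t_2-t_3\in\Gamma).\label{4.6}
\end{align}
For \eqref{4.5}, multiply \eqref{4.4} with $j=1$ on the left by the unitary
$\Phi_3(t_3)$, which commutes with $S_1$. For \eqref{4.6}, multiply \eqref{4.4}
with $j=2$ on the right by $\Phi_1(t_1)$, which does not change its norm by
Lemma \ref{L:2.2}(2).

Let $s,t,s+t\in\Gamma$ and $|s|,|t|<\delta$. Reversing the order of the
arguments $(s,0,-t)$ in the two possible ways, we get
\begin{align*}
\Psi(s,0,-t)&\approx S_1(s)S_2(s+t)S_1(t)\,\Psi(-t,0,s),\\
\Psi(s,0,-t)&\approx S_2(t)S_1(s+t)S_2(s)\,\Psi(-t,0,s).
\end{align*}
By Lemma \ref{L:4.3}, equation \eqref{1.3} holds for $(\theta,\theta')=(s,t)$.
Recall that a bounded analytic function on a strip whose boundary values vanish
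on a set of positive measure is zero. Fixing $s$, we extend \eqref{1.3} to all
$\theta'\in\Sigma$. Fixing $\theta'$, we then extend it to all $\theta$ with
$0<\im\theta<\pi-\im\theta'$. This proves (a).

Two applications of \eqref{4.5} give
$\Psi(t,0,0)\approx S_1(t)S_1(-t)\Psi(t,0,0)$. By Lemma \ref{L:4.3},
$S(t)S(-t)=I$ for $t\in\Gamma$ with $|t|<\delta$. Both factors are contractions,
so they are unitary and $S(-t)=S(t)^*$ for these $t$. The bounded analytic
functions $S(\theta)$ and $S(-\bar\theta)^*$ therefore coincide, and
$S(-t)=S(t)^*$ for all $t\in\Gamma$.

Now let $t\in\Gamma$ be arbitrary and put $M(t)=S(t)S(-t)=S(t)S(t)^*$. Setting
$\theta=t+iy$ and $\theta'=-t+iy$ in \eqref{1.3} and letting $y\downarrow0$, we
obtain $M(t)\otimes I=I\otimes M(-t)$. Thus $M(t)$ acts trivially on the first
factor of $V\otimes V$. The same equality with $-t$ in place of $t$ shows that
it acts trivially on the second. Hence $M(t)=\|S(t)\|^2I$. Finally,
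$$
1=\|\Phi_1(t)\|_\rho\le\|S(t)\|+\|D_1(t)\|_\rho
$$
gives $\|S(t)\|=1$, and (b) follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:1.3}:}
Assume (3), and choose $\omega$ with $\omega(h)=0$ and $K\in\cK(\omega)$. Then
(2) holds by \eqref{3.4} and Lemma \ref{L:4.2}. Clearly, (2) implies (1).

Assume (1), with $K\in\cK(\omega)$. By Lemma \ref{L:4.1}(1), we may suppose that
$\|D_1(t)\|_\rho\to0$ a.e. along the sequence defining $K$. Define operators
$P_\rho(\theta)$ and $Q_\rho(\theta)$ on $V\otimes V$ by
\begin{align*}
\Tr(XP_\rho(\theta))&=\langle\Phi_2(\bar\theta),X_1\Phi_1(\theta)\rangle_\rho,\\
\Tr(XQ_\rho(\theta))&=\langle\Phi_2(\bar\theta),X_1\Phi_2(\theta)\rangle_\rho .
\end{align*}
They are analytic and uniformly bounded for $|\im\theta|<\pi$. Along a
subsequence they converge to functions $P$ and $Q$ with $P(0)=Q(0)=\omega_2$.
For a.e. real $t$ and all $X$,
$$
\Tr\big(X(P_\rho(t)-S(t)Q_\rho(t))\big)
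=\langle\Phi_2(t),X_1D_1(t)\rangle_\rho\to0 .
$$
So $P=SQ$ a.e. on $\R$, and hence on $\Sigma$. Since $\omega_2$ is invertible,
$S=PQ^{-1}$ extends analytically to a neighborhood of $0$, with $S(0)=I$. Thus
$S$ is regular. By \eqref{1.9} and the maximum principle,
$K(\theta)[S(\theta)]\equiv1$, and then $\omega(h)=0$ by \eqref{3.4}. As
$e(h)\ge0$, statement (3) follows.

Statements (a) and (b) were proved in Theorem \ref{T:4.4}. For (c) and (d), let
$K\in\cK(\omega)$ be as in (1). We have just seen that $\omega(h)=0$, so
$\omega_3$ is invertible by Lemma \ref{L:4.2}. Let $\widetilde S\in\cS$ satisfy
$K(\theta)[\widetilde S(\theta)]=1$ at some $\theta\in\Sigma$. Applying
Lemma \ref{L:4.1}(1) to $S$ and to $\widetilde S$ and subtracting, we get, along
a subsequence,
$$
\|(S_1(t)-\widetilde S_1(t))\Phi_2(t)\|_\rho\to0\quad\mbox{for a.e. }t\in\R .
$$
Since $\Phi_2(t)=\Psi(0,t,0)$, Lemma \ref{L:4.3} gives $\widetilde S(t)=S(t)$ for
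a.e. $t\in(-\delta,\delta)$. Hence $\widetilde S=S$, which proves (c).

In (d) we have $0\le\omega(\widetilde h)\le\omega(h)=0$ by Theorem \ref{T:1.2}.
Then $K(\theta)[\widetilde S(\theta)]\equiv1$ by \eqref{3.4}, and (c)
applies.\qed

\section{Amplitudes attaining the bounds}

The only external input in this section is the ground state energy of the XXZ
chain, whose interaction is
$$
h_\Delta=-\tfrac12\left(\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y
+\Delta\,\sigma^z\otimes\sigma^z\right).
$$
It was computed by Yang and Yang \cite{yy}; the condensation of Bethe roots used
there was proved in \cite{koz}. The result is
$e(h_\Delta)=-\frac\Delta2-\varepsilon_\Delta$, where
$$
\varepsilon_\Delta=\left\{\begin{array}{ll}
\displaystyle2\sin\zeta\int_0^\infty
\frac{\sinh(\pi-\zeta)x}{\sinh\pi x\,\cosh\zeta x}\,dx,
&\Delta=-\cos\zeta,\ \ 0<\zeta<\pi,\\[3mm]
2\log2,&\Delta=-1,\\[1mm]
\displaystyle\sinh\zeta\,\Big(1+2\sum_{n\ge1}\frac{e^{-n\zeta}}{\cosh n\zeta}\Big),
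&\Delta=-\cosh\zeta,\ \ \zeta>0 .
\end{array}\right.
$$
In these three cases let $b(u)$ be, respectively,
$$
\frac{\sin(\zeta u/\pi)}{\sin\zeta},\qquad\frac u\pi,\qquad
\frac{\sinh(\zeta u/\pi)}{\sinh\zeta},
$$
let $a(u)=b(\pi-u)$, and for $|\re u|<\pi$ let
\begin{equation}
\log E_\Delta(u)=\left\{\begin{array}{ll}
\displaystyle\int_0^\infty\frac{\sinh(2\zeta ux/\pi)\,\sinh(\pi-\zeta)x}
{x\,\sinh\pi x\,\cosh\zeta x}\,dx,&|\Delta|<1,\\[3mm]
\displaystyle\int_0^\infty\frac{e^{-x}\sinh(2ux/\pi)}{x\cosh x}\,dx,
&\Delta=-1,\\[3mm]
\displaystyle\frac{\zeta u}\pi+\sum_{n\ge1}
\frac{e^{-n\zeta}\sinh(2n\zeta u/\pi)}{n\cosh n\zeta},&\Delta<-1 .
\end{array}\right.
\label{5.1}
\end{equation}
The function $\log|E_\Delta|$ vanishes on the imaginary axis and is bounded for
$0\le\re u\le\pi/2$. Furthermore,
\begin{equation}
a(u)E_\Delta(u)=b(u)E_\Delta(\pi-u),\qquad
a'(0)=\Delta\,b'(0),\qquad E_\Delta'(0)=\varepsilon_\Delta\,b'(0).
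\label{5.2}
\end{equation}
The last two equalities are obtained by differentiation. The first, valid for
$0<\re u<\pi$, is classical \cite{baxter,zz}. In the three cases it reduces,
respectively, to the formula
$$
\int_0^\infty\frac{2\sinh\alpha x\,\sinh\beta x}{x\sinh\pi x}\,dx
=\log\frac{\cos\frac{\alpha-\beta}2}{\cos\frac{\alpha+\beta}2}
\qquad(|\alpha|+|\beta|<\pi),
$$
to Frullani's integral and to the series for the logarithm. Define
\begin{equation}
S_\Delta(iu)=\frac{R(a(u),b(u),1)}{a(u)E_\Delta(u)}\qquad(0<\re u<\pi).
\label{5.3}
\end{equation}
For $|\Delta|<1$ this is, up to sign conventions, the repulsive sine-Gordon
soliton amplitude of \cite{zz}.

\medskip

\noindent{\bf Proof of Theorem \ref{T:1.4}:}
Since $R(a,b,c)^\times=R(b,a,c)$, the function $S_\Delta$ is crossing symmetric
by \eqref{5.2}. It is bounded for $0<\re u\le\pi/2$ and hence, by crossing, on
the whole strip. For imaginary $u$ we have $|1\pm b(u)|=|a(u)|$, so $S_\Delta$ is
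unitary on $\R$. Thus $S_\Delta$ is a regular amplitude. By \eqref{5.2} and the
identity $R(\Delta,1,0)=\frac\Delta2-h_\Delta$, its coefficient in \eqref{1.7} is
$$
h=b'(0)\big(\Delta+\varepsilon_\Delta-R(\Delta,1,0)\big)
=b'(0)\big(h_\Delta-e(h_\Delta)\big).
$$
As $b'(0)>0$, we get $e(h)=0$.

Next let $d=N=2\cosh\zeta\ge3$, $\bar\alpha=\alpha$ and $\Delta=-\cosh\zeta$. The
periodic $O(N)$ solution is
$$
S(iu)=\frac{a(u)I+b(u)\,\Omega\Omega^*}{a(u)E_\Delta(u)} .
$$
It is a regular amplitude for the same reasons, because $a(u)+Nb(u)=a(-u)$. Here
$h=b'(0)(\varepsilon_\Delta-\Omega\Omega^*)$. We use the Temperley--Lieb
equivalence, as in \cite{bb}. The operator
$$
U=-h_\Delta-\frac\Delta2+\frac{\sinh\zeta}2\,(\sigma^z\otimes I-I\otimes\sigma^z)
$$
satisfies $U_j^2=NU_j$ and $U_jU_{j\pm1}U_j=U_j$. The operators
$(\Omega\Omega^*)_j$ satisfy the same relations, and they represent the
Temperley--Lieb algebra faithfully, since noncrossing pairings give linearly
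independent tensors for $N\ge2$. Hence every eigenvalue of $\sum_{j<n}U_j$ is an
eigenvalue of $\sum_{j<n}(\Omega\Omega^*)_j$. The last term in $U$ telescopes, so
$e(-\Omega\Omega^*)\le e(-U)=-\varepsilon_\Delta$. Thus $e(h)\le0$, and $e(h)=0$
by Theorem \ref{T:1.2}.

The $O(4)$ sigma model amplitude \cite{zz}, multiplied by $-1$, has the
eigenvalues $g^2$, $g^2r$ and $g^2r^2$ on symmetric traceless, antisymmetric and
scalar tensors, where
$$
g=\frac{\Gamma(\frac12+z)\Gamma(1-z)}{\Gamma(\frac12-z)\Gamma(1+z)},\qquad
r=\frac{1+2z}{1-2z},\qquad z=\frac\theta{2\pi i};
$$
see \cite[(3.17), (3.25)]{hik}. Write $\C^4=\C^2\otimes\C^2$, and let $F'$ and
$F''$ be the flips of the first and of the second $\C^2$ factors of two sites.
Differentiation gives $\pi h=F'+F''-2+4\log2$. Conjugation by $\sigma^z$ on
alternate sites turns the flip on $\C^2\otimes\C^2$ into $h_{-1}+\frac12$. So
each of the two commuting chains has energy $1-2\log2$ per site, and $e(h)=0$.
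This proves the first statement.

For an $O(2)$-invariant amplitude, conditions \eqref{1.2} say that $|a|\le1$ and
$|c\pm b|\le1$ on $\R$, $a(i\pi-\theta)=b(\theta)$ and
$c(i\pi-\theta)=c(\theta)$. They are invariant under $c\mapsto-c$ and under
$(a,b)\mapsto(-a,-b)$. Hence it is enough to consider points of the slate with
$a,c>0$. For $\Delta$ as in \eqref{1.10} we have
$1/b(\pi/2)=\sqrt{2-2\Delta}=c/a$, and therefore
$$
R(a,a,c)=\mu\,S_\Delta(i\pi/2),\qquad\mu=aE_\Delta(\pi/2).
$$
If $\mu\le1$, this value is taken by the amplitude $\mu S_\Delta$. Conversely,
suppose that it is taken by an amplitude $\widetilde S$. Choose a nondegenerate
$K\in\cK$ with $K(\theta)[S_\Delta(\theta)]\equiv1$. Then
$\mu=K(i\pi/2)[\widetilde S(i\pi/2)]\le1$ by \eqref{1.9}, and $\mu=1$ forces
$\widetilde S=S_\Delta$ by Theorem \ref{T:1.3}(c).\qed

\bigskip
MSC: 81U20, 82B23, 30E05, 47A57

\end{document}
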